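\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\hofib}{hofib}
\DeclareMathOperator{\Sect}{Sect}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BR}{\mathbb R}
\newcommand{\mD}{\mathcal D}
\newcommand{\mG}{\mathcal G}
\newcommand{\mR}{\mathcal R}
\newcommand{\mT}{\mathcal T}

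\begin{document}

\title{Stable isotopy of diffeomorphisms and of their families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Gabai proved that a diffeomorphism of a compact oriented 4-manifold is stably isotopic to $\id$ exactly when it is the end of a pseudo-isotopy whose first Hatcher--Wagoner obstruction vanishes. We prove this for all compact manifolds of dimension at least 4, orientable or not, and for stabilization by any $S^p\times S^q$ with $p,q\ge 2$. We extend the geometric form of the criterion to families over any finite complex. Its algebraic form does not extend: there are 2-parameter families of pseudo-isotopies of $T^3\times I$ which are killed by suspension, but whose ends survive every stabilization.\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

A diffeomorphism of a 4-manifold is \emph{stably isotopic} to $\id$ if it can be isotoped to be the identity on some balls in such a way that, after summing with $S^2\times S^2$ in those balls, its extension by the identity is isotopic to $\id$. Quinn \cite{Qu}, as corrected in \cite{GGHKP}, showed that for simply connected manifolds pseudo-isotopy implies stable isotopy. For general fundamental groups the first Hatcher--Wagoner obstruction $\Sigma(f)\in \mathrm{Wh}_2(\pi_1M)$ intervenes.

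\begin{theorem}[Gabai \cite{Ga3}]\label{gabai} On a compact oriented 4-manifold, the diffeomorphisms stably isotopic to $\id$ are the ends of the pseudo-isotopies $f$ from $\id$ with $\Sigma(f)=0$.\end{theorem}

The proof applies the light bulb theorem \cite{Ga1}, \cite{ST} twice. That theorem concerns oriented 4-manifolds, and it does not carry over directly to families, since spaces of discs with a dual sphere have a great deal of higher homotopy \cite{KT}. This paper replaces it by the multiple disjunction theorem of Goodwillie and Klein \cite{GK} and examines how far Theorem \ref{gabai} then extends.

Fix $p,q\ge2$ and let $d=p+q$. For a $d$-manifold $M$ let $M_k=M\#_kS^p\times S^q$, and define stable isotopy using these sums.

\begin{theorem}\label{single} Let $M$ be a compact connected $d$-manifold, orientable or not, and let $\phi\in\Diff(M)$. Then $\phi$ is stably isotopic to $\id$ if and only if some pseudo-isotopy $f$ from $\id$ to $\phi$ has $\Sigma(f)=0$. In particular stable isotopy does not depend on the choice of $p$ and $q$.\end{theorem}

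This is the case of a one point parameter space in a theorem about families. To stabilize a family we need a place that all its members fix. So we assume $\partial M\ne\emptyset$, removing a ball if necessary, and take all sums near a chosen boundary component. Call a pseudo-isotopy \emph{$k$-nested} if it preserves the Morse function on $M\times I$ created by $k$ births of index $p,p+1$ and is standard near the handles. See Definition \ref{nested}. A 0-nested pseudo-isotopy is an isotopy, and by Proposition \ref{sigma} nestedness is the geometric form of the condition $\Sigma=0$.

\begin{theorem}\label{families} Let $M$ be a compact connected $d$-manifold with nonempty boundary, $P$ a finite complex and $\phi_0,\phi_1:P\to\Diff(M)$ two families. Let $n$ be an integer with
$$n(\min(p,q)-1)\ge \dim P+d-1.$$

i) If $\phi_0$ and $\phi_1$ become isotopic on $M_k$, then they are isotopic to the two ends of a family of $k$-nested pseudo-isotopies.

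ii) If they are the two ends of a family of $k$-nested pseudo-isotopies, then they become isotopic on $M_{k+n-1}$.\end{theorem}

For $d=4$ this says that the least number of stabilizations exceeds the least number of eyes by at most $\dim P+2$.

One would like to replace nestedness of a family by the vanishing of a higher K-theoretic invariant. In dimension 4 this is impossible. Let $C(M)$ denote the topological group of pseudo-isotopies starting at $\id$. Taking the end and stabilizing gives maps $C(M)\to\Diff(M_k)$.

\begin{theorem}\label{survive} Let $p=q=2$.

i) If $M=S^1\times S^2\times I$, then $\pi_1C(M)$ has a free abelian subgroup of infinite rank which injects into $\pi_1\Diff(M_k)$ for every $k$.

ii) If $M=T^3\times I$, then the kernel of the suspension $\pi_2C(M)\to\pi_2C(M\times I^3)$ has a free abelian subgroup of infinite rank which injects into $\pi_2\Diff(M_k)$ for every $k$.\end{theorem}

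Both manifolds have $\mathrm{Wh}_2=0$, so each member of these families is stably isotopic to $\id$. The analogue of $\Sigma$ for loops takes values in a quotient of $K_3(\BZ[\pi_1M])$. In i) this group is finite, so the literal analogue of Theorem \ref{gabai} already fails for loops. By ii), for two parameters it fails even if $\Sigma$ is replaced by the full invariant in Waldhausen's Whitehead space, since that invariant factors through suspension.

\begin{remarks} i) For a single diffeomorphism of an oriented 4-manifold, \cite{Ga3} shows that the two counts in Theorem \ref{families} are equal. Our method does not recover this equality.

ii) We do not have an algebraic test for nestedness when $\dim P>0$, and we do not know whether Theorem \ref{survive} ii) has an analogue for loops. See Question \ref{loops}.

iii) In high dimensions, attaching trivial handles to families of $h$-cobordisms is the basis of Waldhausen's manifold approach to K-theory \cite{Wa}. For $p$ much smaller than $d$, Theorem \ref{single} is close in spirit to that work.\end{remarks}

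\noindent\textbf{Conventions}: Everything is smooth. Elements of $\Diff(M)$ are the identity near $\partial M$, and pseudo-isotopies are the identity near $\partial M\times I$. Two families are \emph{isotopic} if they are equal in the group $[P,\Diff(M)]$ of homotopy classes of maps. Boundary connected sum is denoted $\natural$.

\section{Nested pseudo-isotopies}

\begin{notation} Let $h_0:M\times I\to I$ be the projection and $v_0$ the vertical vector field. Let $(h,v)$ be the Morse function and gradient like vector field obtained from $(h_0,v_0)$ by $k$ births of index $p,p+1$. The births occur over disjoint balls in a collar of the chosen component of $\partial M$. Arrange that the index $p$ points lie below level $1/3$ and the index $p+1$ points lie above level $2/3$. The flow identifies the \emph{core} $h^{-1}[1/3,2/3]$ with $M_k\times[1/3,2/3]$.

In the $i$'th summand of $M_k$ the descending sphere $R_i=S^p\times\mathrm{pt}$ and the ascending sphere $G_i=\mathrm{pt}\times S^q$ meet in a point $x_i$. Let $\tau_i$ be an arc running straight from $x_i$ to $\partial M$ and otherwise missing these spheres. Let $\mR,\mG,\mT$ be the unions of the $R_i$, the $G_i$ and the $\tau_i$.\end{notation}

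A diffeomorphism of $M_k$ that is the identity near $\mG$ extends along flow lines to a unique level preserving diffeomorphism of $h^{-1}[0,1/3]$. On $M\times0$ the extension is the diffeomorphism induced by surgering $\mG$. The same holds for $\mR$ and $h^{-1}[2/3,1]$.

\begin{definition}\label{nested} A pseudo-isotopy $F:M\times I\to M\times I$ from $F_0$ to $F_1$ is \emph{$k$-nested} if

i) $h\circ F=h$, and outside the core $F$ takes flow lines of $v$ to flow lines;

ii) the restriction $\theta$ of $F$ to the bottom of the core is the identity near $\mG\cup\mT$;

iii) the restriction $\psi$ of $F$ to the top of the core is the identity near $\mR\cup\mT$.\end{definition}

On the core $F$ is an isotopy from $\theta$ to $\psi$. This is not a stable isotopy, because $\theta$ may move $\mR$ and $\psi$ may move $\mG$.

We use the following from \cite{HW}, Part I, Chapters V and VI, in particular Proposition 3 of Chapter VI. See also \cite{Qu} and \cite{Si} for $d=4$. No orientability is assumed there. For $2\le p\le d-2$, a pseudo-isotopy $f$ from $\id$ has $\Sigma(f)=0$ if and only if $(h_0,v_0)$ is joined to $f_*(h_0,v_0)$ by a \emph{Hatcher--Wagoner family}. This is a 1-parameter family whose graphic consists of nested eyes of index $p,p+1$, with independent births and deaths and no handle slides. By Cerf's uniqueness of births and deaths \cite{Ce}, the births may be taken to be the ones above, and the isotopy class of $f$ is determined by the family up to any time after which the ascending and descending spheres stay geometrically dual.

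\begin{proposition}\label{sigma} i) If $F$ is $k$-nested, then $\Sigma(F\circ(F_0^{-1}\times\id))=0$.

ii) If $f$ is a pseudo-isotopy from $\id$ to $\phi$ given by a Hatcher--Wagoner family with $k$ eyes, then $\id$ and $\phi$ are isotopic to the ends of a $k$-nested pseudo-isotopy.\end{proposition}

\begin{proof} i) Follow the births by the linear deformation from $v$ to $F_*v$, and then by the image under $F$ of the births run backwards. Outside the core the flow lines do not change during the deformation, so there are no handle slides. This is a Hatcher--Wagoner family ending at $F_*(h_0,v_0)$.

ii) Between the births and the deaths, the handle structures below and above the core change only by isotopy. Pulling back by an isotopy of $M\times I$, as in \cite{Gay} and \cite[\S2]{Ga3}, we may assume that during this time the function is $h$ and the vector field equals $v$ outside the core. Let $v'$ be the field just before the deaths. Let $\Phi\in\Diff(M_k)$ be given by flowing down across the core along $v'$. Then $\Phi$ is isotopic to $\id$ and $\Phi(\mR)$ is geometrically dual to $\mG$. We are free to change $\Phi$ by any isotopy that maintains this duality.

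\vskip6pt\noindent\emph{Step 1}: We may assume that $\Phi$ is the identity near $\mT$.

Precomposing with an isotopy preserving $\mR$ and postcomposing with one preserving $\mG$, arrange that $\Phi(R_i)\cap G_i=x_i=\Phi(x_i)$. Use $\Phi(\tau_i)$ and $\tau_i$ as whiskers for $\Phi(R_i)$ and $G_i$. Their equivariant intersection number is 1, since $\Phi$ is isotopic to $\id$. Hence $\Phi(\tau_i)$ is homotopic to $\tau_i$ rel endpoints, $\Phi$ preserves the local orientation at $x_i$, and the intersection at $x_i$ is positive. Near $x_i$ an isotopy preserving $G_i$ straightens $\Phi(R_i)$ to $R_i$. By the two orientation statements, an isotopy preserving $R_i$ then makes $\Phi$ the identity near $x_i$.

By general position $\mT$ and $\Phi(\mT)$ meet $\Phi(\mR)\cup\mG$ only at the $x_i$. A regular neighborhood of $\Phi(\mR)\cup\mG$ consists of punctured copies of $S^p\times S^q$, so its complement has the same fundamental group as $M_k$. Thus $\Phi(\mT)$ is homotopic, hence isotopic, to $\mT$ in that complement. The remaining discrepancy along $\tau_i$ is a normal framing in $\pi_1SO(d-1)=\BZ/2$. Remove it by precomposing with a full rotation of $R_i$ about $x_i$.

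\vskip6pt\noindent\emph{Step 2}: There is a $\theta\in\Diff(M_k)$ equal to $\id$ near $\mG\cup\mT$ and to $\Phi$ near $\mR\cup\mT$, which becomes isotopic to $\id$ after surgering $\mG$.

The two formulas define an embedding of a thin neighborhood of $\mR\cup\mG\cup\mT$. Surgering $\mG$ turns this neighborhood into $k$ balls in $M$, each meeting $\partial M$ in a disc. We get an embedding of these balls which is the identity near $\partial M$ and on the regions glued in by the surgery. Shrinking the balls towards $\partial M$ shows that it is isotopic to the inclusion. So it extends to a diffeomorphism of $M$ isotopic to $\id$, and undoing the surgery gives $\theta$. This is the half-disc argument of \cite{KT}.

\vskip6pt\noindent\emph{Step 3}: Let $\psi=\Phi^{-1}\theta$. Define a level preserving $F$ by extending $\theta$ below the core and $\psi$ above it. On the core send the $v$-flow line starting at $x$ to the $v'$-flow line starting at $\theta(x)$. Then $F$ is $k$-nested, $F_0$ is isotopic to $\id$, and $F$ takes $(h,v)$ to $(h,v')$ up to rescaling the field. By uniqueness of deaths we may take the deaths to be the image under $F$ of the reversed births. The family then ends at $F_*(h_0,v_0)$, whose flow from $M\times0$ to $M\times1$ is $F_1F_0^{-1}$. So $F_1$ is isotopic to $\phi$.\end{proof}

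\section{Filling in spheres}

In this section $P$ and $n$ are as in Theorem \ref{families}, and $X$ is any compact connected $d$-manifold with a chosen disc in its boundary.

\begin{notation} A \emph{piece} is a compact simply connected oriented $d$-manifold $N$ with a chosen disc in its boundary. Define the group
$$\Gamma(N)=[P,\Diff(X\natural N)].$$
An embedding of pieces is \emph{based} if it identifies neighborhoods of the chosen discs. By extension by the identity, a based embedding induces a homomorphism on $\Gamma$ which depends only on its based isotopy class. We identify $\Gamma(D^d)$ with $[P,\Diff(X)]$.

Let $W$ be the punctured $S^p\times S^q$, viewed as $D^d$ with a $p$-handle and a $q$-handle. Let $H\cong S^p\times D^q$ be the union of $D^d$ and the $p$-handle, and $H'\cong S^q\times D^p$ the union of $D^d$ and the $q$-handle. Let $H^n\subset W^n$ be the $n$-fold boundary connected sums. We regard $W$ as the first summand of $W^n$.

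Write $H=A\times D^{q-1}$, where $A$ is $D^{p+1}$ with a smaller open ball, the \emph{hole}, removed. \emph{Filling} the hole embeds $H$ in a $d$-ball. For $b\in\Gamma(H)$ let $\bar b$ denote the resulting element of $[P,\Diff(X)]$, and also its image in any $\Gamma(N)$. Define $\bar a$ for $a\in\Gamma(H')$ in the same way.\end{notation}

The next proposition, proved at the end of the section, is our substitute for the light bulb theorem.

\begin{proposition}\label{key} If $b\in\Gamma(H)$ and $a\in\Gamma(H')$ have the same image $c\in\Gamma(W^n)$, then $\bar b=c=\bar a$ in $\Gamma(W^n)$.\end{proposition}

The idea is to implant $b$ along various spheres in $W^n$. The result is a polynomial function of the sphere, by Lemma \ref{brunnian}. The hypothesis makes this function constant on many spheres with duals, and that forces its value on the unknotted sphere.

Call an orientation preserving embedding $e:H\to\inte(N)$ \emph{good} if the fundamental group of the complement of its core sphere is generated by a meridian. This is automatic if $q\ge3$, the group being trivial. It also holds if the core has a geometrically dual sphere.

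\begin{lemma}\label{good} The isotopy class of a good embedding $e$ determines a based embedding $H\to N$ up to based isotopy, and hence an element $b(e)\in\Gamma(N)$ for each $b\in\Gamma(H)$. If $j:N\to N'$ is based and both $e$ and $je$ are good, then $j_*b(e)=b(je)$. The same holds for $H'$.\end{lemma}

\begin{proof} Join the chosen disc of $N$ to the image of the chosen disc of $H$ by a framed arc in the complement of $e(H)$. Such an arc can be carried along any isotopy of $e$, so it suffices to show that the choice of arc is immaterial. Two arcs are homotopic, hence isotopic, after dragging an endpoint around the meridian. When $q=2$ this dragging is realized by precomposing $e$ with the loop of rotations of $D^2$. Two framings differ by an element of $\pi_1SO(d-1)$. This is realized by precomposing with a loop of rotations of $S^p$ fixing the end of the arc.\end{proof}

\begin{lemma}\label{brunnian} Let $x\in\Gamma(H^n)$. If for each $l$ the element $x$ becomes trivial when the $l$'th hole is filled, then $x=1$.\end{lemma}

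\begin{proof} For $s\in\{0,1,2\}^n$ let $N(s)$ be a ball to which we attach, along the $l$'th of $n$ disjoint discs, nothing if $s_l=0$, a copy of $H$ if $s_l=1$, and a filled copy of $H$ if $s_l=2$. The groups $\mD_0(s)=\Diff(X\natural N(s))$ form a commutative diagram, in which changing a coordinate from 0 to 2 is a weak equivalence. For $s\in\{0,1,2\}^{n-m}$ define inductively
$$\mD_m(s)=\hofib\big(\mD_{m-1}(1,s)\to\mD_{m-1}(2,s)\big).$$
Each diagram $\mD_m$ inherits the property just stated. So the displayed map has a section up to weak equivalence, and $[P,\mD_m(s)]$ is the kernel of $[P,\mD_{m-1}(1,s)]\to[P,\mD_{m-1}(2,s)]$. By induction $[P,\mD_n]$ is the subgroup of those $x\in\Gamma(H^n)$ which satisfy the hypothesis.

Let $X^+=X\natural N(2,\dots,2)$ and let $Q_l\subset X^+$ be the closure of the $l$'th hole times $D^{q-1}$. This is a $(q-1)$-handle attached to $\partial X^+$ from the inside. For $s\in\{1,2\}^n$, isotopy extension gives compatible fibration sequences
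$$\mD_0(s)\to\Diff(X^+)\to\Emb\big(\textstyle\bigcup_{s_l=1}Q_l,\ X^+\big),$$
where embeddings are fixed on $\partial X^+$. So $\mD_n$ is the loop space of the total homotopy fiber of the $n$-cube of embedding spaces.

Theorem B of \cite{GK} states that for $n\ge2$ manifolds of handle dimensions $q_l$ in a manifold of dimension $d\ge4$, this cube is $\big(3-d+\sum_l(d-q_l-2)\big)$-cartesian. Here that number is $3-d+n(p-1)$. Therefore $\mD_n$ is $(1-d+n(p-1))$-connected. This connectivity is at least $\dim P$, so $[P,\mD_n]$ is trivial.\end{proof}

\begin{construction}\label{spheres} Write $H^n=Y\times D^{q-1}$, where $Y$ is a central $(p+1)$-ball with $n$ copies of $A$ attached. Let $Y^+$ be $Y$ with all holes filled. Embed $A$ in the central ball as a collar of a small round sphere.

Choose diffeomorphisms $u_1,\dots,u_n$ of $Y^+$, isotopic to $\id$ by isotopies with disjoint supports, as follows. The isotopy for $u_l$ misses all holes but the $l$'th. It pushes a small patch of the collar along an arc to the $l$'th copy of $A$ and across its hole. At the end the patch coincides with that copy of $A$, slightly shrunk, except near the arc.

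For $S\subset\{1,\dots,n\}$ compose the embedding of $A$ with $\prod_{l\in S}u_l$, multiply by $D^{q-1}$ and shrink into the interior. This gives
$$e_S:H\to\inte(H^n),$$
the framed connected sum of an unknotted sphere with the cores of the summands indexed by $S$. It has the following properties.

i) $e_S$ is good, and stays good when a hole is filled. Indeed its core separates $Y$, filled or not, into two simply connected parts.

ii) $b(e_\emptyset)=\bar b$.

iii) $e_S$ and $e_{S\cup\{l\}}$ become isotopic when the $l$'th hole is filled.\end{construction}

Let $r_i:H\to W^n$ and $g_i:H'\to W^n$ be the inclusions in the $i$'th summand, shrunk to thin neighborhoods of their cores. They are good. So is $e_S$ as an embedding in $W^n$: it is unknotted if $S=\emptyset$, and its core is geometrically dual to that of $g_i$ if $i\in S$.

\begin{lemma}\label{slide} If $i\in S$, there is a based embedding $\kappa:W^n\to W^n$ such that $\kappa r_1$ is isotopic to $e_S$ and $\kappa g_1$ is isotopic to $g_i$.\end{lemma}

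\begin{proof} After reparametrizing $S^p$ by a diffeomorphism isotopic to $\id$, the embedding $e_S$ coincides with $r_i$ where it meets the image of $g_i$. So $e_S$ and $g_i$ fit together to an embedding $e$ of the plumbing $W$ in $\inte(W^n)$. Surgery along $g_i$ turns $W^n$ into $W^{n-1}$ and $e(W)$ into a ball. Thus the complement of $e(W)$ is $W^{n-1}$ minus a ball, and it contains a copy of $W^{n-1}$. Joining this copy and $e(W)$ to the chosen disc by arcs gives $\kappa$.\end{proof}

\noindent\emph{Proof of Proposition \ref{key}}: We are given $b(r_1)=a(g_1)=c$. Applying $\kappa_*$ gives
$$b(e_S)=a(g_i)\quad\text{in }\Gamma(W^n)\text{ whenever }i\in S.$$
Taking $S=\{1,\dots,n\}$ shows that $a(g_i)=a(g_1)=c$ for all $i$. Hence $b(e_S)=c$ in $\Gamma(W^n)$ for every nonempty $S$.

For $0\le m\le n$ and $S\subset\{m+1,\dots,n\}$ define $w_m(S)\in\Gamma(H^n)$ by
$$w_0(S)=b(e_S),\qquad w_m(S)=w_{m-1}(S\cup\{m\})\,w_{m-1}(S)^{-1}.$$
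Filling the $l$'th hole kills $w_m(S)$ whenever $l\le m$. For $l=m$ this is Construction \ref{spheres} iii), and for $l<m$ it follows by induction. By Lemma \ref{brunnian}, $w_n(\emptyset)=1$.

Now pass to $\Gamma(W^n)$. There $w_m(S)=1$ if $m\ge1$ and $S\ne\emptyset$. So $w_m(\emptyset)=w_{m-1}(\emptyset)^{-1}$ for $m\ge2$, while $w_1(\emptyset)=c\,\bar b^{-1}$. It follows that $c=\bar b$. Exchanging the roles of $p$ and $q$ gives $c=\bar a$.\qed

\begin{remark} The words $w_m$ are the iterated differences familiar from polynomial functors and finite type invariants. Giving a sphere a dual by tubing it into an $S^2\times S^2$ summand is a standard device. You and Zhang \cite{YZ} use it to show that a half-unknotted barbell diffeomorphism is trivial after one stabilization.\end{remark}

\section{From nested pseudo-isotopies to stable isotopies}

\noindent\emph{Proof of Theorem \ref{families}}: i) Isotope $\phi_0$ and $\phi_1$ to be the identity on the collar containing the births. Their extensions to $M_k$ are then the identity near $\mR\cup\mG\cup\mT$. Place the given isotopy, made stationary near its ends, on the core and extend along flow lines. This is the transplanting of \cite{Ga3}, with parameters.

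ii) Deleting an open neighborhood of $\mT$ identifies $M_k$ with $M\natural_kW$. Under this identification $R_i$ and $G_i$ become the cocores of the $q$-handle and the $p$-handle of the $i$'th summand. So the families $\psi$ and $\theta$ of Definition \ref{nested} define classes
$$b_0\in[P,\Diff(M\natural_kH)],\qquad a_0\in[P,\Diff(M\natural_kH')].$$
Let $b_m$ and $a_m$ be the results of filling the holes of the first $m$ summands. Surgering $R_i$ replaces the $i$'th copy of $W$ by the filled $H$, and surgering $G_i$ replaces it by the filled $H'$. Hence $b_k=[\phi_1]$ and $a_k=[\phi_0]$.

We show by induction that $a_m$ and $b_m$ have the same image in $[P,\Diff(M_{k+n-1})]$. For $m=0$ the core provides the isotopy. Suppose that this holds for $m-1$. Write $M_{k+n-1}=X\natural W^n$, where $W^n$ consists of the $m$'th summand followed by the last $n-1$. Extension by the identity makes $b_{m-1}$ an element $b\in\Gamma(H)$ and $a_{m-1}$ an element $a\in\Gamma(H')$, with the same image in $\Gamma(W^n)$. The classes $\bar b$ and $\bar a$ are the images of $b_m$ and $a_m$. They agree in $\Gamma(W^n)$ by Proposition \ref{key}.\qed

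\vskip8pt
\noindent\emph{Proof of Theorem \ref{single}}: Suppose that $\Sigma(f)=0$. If $\partial M\neq\emptyset$, apply Proposition \ref{sigma} ii) and then Theorem \ref{families} ii) with $P$ a point. If $M$ is closed, first isotope $f$ to be the identity on $B\times I$ for some ball $B$. This is possible by general position for arcs, the top end being free to move. The restriction of $f$ to $(M\setminus\inte B)\times I$ still has $\Sigma=0$, since $\Sigma$ is natural and the fundamental group is unchanged. So the previous case applies.

Conversely, suppose that $\phi$ is stably isotopic to $\id$. Put the births over the balls used to stabilize, place the isotopy on the core, and apply the proof of Proposition \ref{sigma} i). That proof uses neither $\partial M$ nor $\mT$.\qed

\vskip8pt
Let $\mathcal E_k$ be the space of embeddings in $M_k$ of a regular neighborhood of $\mR\cup\mT$ which are the inclusion near $\partial M$. Isotopy extension followed by surgery on $\mR$ defines homomorphisms $\gamma_k:\pi_{j+1}\mathcal E_k\to\pi_j\Diff(M)$.

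\begin{corollary} For every $j\ge0$, the union over $k$ of the images of the $\gamma_k$ is the group of stably trivial classes in $\pi_j\Diff(M)$.\end{corollary}

\begin{proof} The image of $\gamma_k$ consists of the ends of the $k$-nested families with $\theta=\id$. Apply Theorem \ref{families} with $P=S^j$ and $\phi_0=\id$.\end{proof}

For $j=0$, descriptions of this kind by loops of spheres were given by Gay \cite{Gay} for $S^4$, by Krannich and Kupers \cite{KK} for simply connected manifolds, and by Gabai \cite{Ga3} for oriented 4-manifolds.

\section{Families that survive stabilization}

From now on $p=q=2$ and $M=Y\times I$, where $Y$ is a closed connected 3-manifold. For $y\in Y$ let $\alpha_y$ be the arc $y\times I$. Let $\Emb(I,M)$ be the space of arcs that agree with $\alpha_y$ near their ends. Applying diffeomorphisms to $\alpha_y$ gives homomorphisms
$$\mathrm{ev}_y:\pi_r\Diff(M)\to\pi_r\Emb(I,M),\qquad r\ge1.$$

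\begin{proposition}\label{detect} Let $K\subset Y$ be a $\pi_1$-injective embedded torus of dimension $r\in\{1,2\}$ and let $y\in K$. If $\Phi\in\pi_r\Diff(M)$ is trivial in $\pi_r\Diff(M_k)$, then $\mathrm{ev}_y(\Phi)$ is trivial.\end{proposition}

This does not follow by looking at $\alpha_y$ alone, since $\pi_r\Emb(I,M)\to\pi_r\Emb(I,M_k)$ need not be injective. In fact the Dax classes used below die after one stabilization \cite{YZ}. We will use that a null homotopy of $\Phi$ acts on all the arcs $\alpha_y$, $y\in K$, at once.

We recall the Taylor tower $T_m(N)$ of the space of arcs in a 4-manifold $N$, based at a given arc \cite{We}, \cite{GW}, \cite{GK}. It is natural in $N$, and $\Emb(I,N)\to T_m(N)$ is $m$-connected. The space $T_0(N)$ is a point, and $T_1(N)$ is the loop space of the unit tangent bundle of $N$. Let $L_m(N)$ be the homotopy fiber of $T_m(N)\to T_{m-1}(N)$. For $m\ge2$ choose points $z_1,\dots,z_m$ in the interior of the base arc. Then $L_m(N)$ is the $m$-fold loop space of the total homotopy fiber of the cube $S\mapsto\Emb(S,N)$, $S\subset\{z_1,\dots,z_m\}$. By the fibrations that forget $z_m$, this total fiber is also that of the cube
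$$(*)\qquad S\mapsto N\setminus S,\qquad S\subset\{z_1,\dots,z_{m-1}\},$$
based at $z_m$. These identifications are natural for embeddings of $N$ that fix the base arc.

Write $M_k=M\natural W^k$, with the sum taken along a disc missing $K\times I$. For each $y\in K$, with base arc $\alpha_y$, define
$$E_m=\hofib(T_m(M)\to T_m(M_k)),\qquad D_m=\hofib(L_m(M)\to L_m(M_k)).$$
As $y$ varies these form bundles of based spaces over $K$, and there are fiberwise fibration sequences $D_m\to E_m\to E_{m-1}$. Call a module over a group $\Pi$ \emph{induced} if it has the form $\BZ[\Pi]\otimes B$ for an abelian group $B$.

\begin{lemma}\label{induced} For $i,m\ge1$ the monodromy makes $\pi_iD_m$ an induced $\pi_1K$-module. For $m\ge2$ the map $\pi_iD_m\to\pi_iL_m(M)$ is zero.\end{lemma}

\begin{proof} Let $m\ge2$. All the spaces in $(*)$ have the same fundamental group, so we may replace them by their universal covers. The universal cover of $M_k$ is $\tilde M$ with a copy of $W^k$ attached along each lift $\sigma$ of the summing disc. Fix a retraction of $W^k$ to that disc, and let $\epsilon_\sigma$ apply it to the copy at $\sigma$. The $\epsilon_\sigma$ are commuting idempotent self maps of the cube of universal covers.

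They therefore induce commuting idempotents on $\pi_iL_m(M_k)$. By compactness each element is fixed by all but finitely many of them. Hence
$$\pi_iL_m(M_k)=\bigoplus_JB_J,$$
where $J$ runs over the finite sets of lifts, and $B_J$ consists of the elements killed by $\epsilon_\sigma$ for $\sigma\in J$ and fixed by $\epsilon_\sigma$ for $\sigma\notin J$. Since $M_k$ retracts to $M$, the group $\pi_iL_m(M)$ injects, and its image is $B_\emptyset$. This proves the second assertion. It also identifies $\pi_iD_m$ with the part $\bigoplus_{J\ne\emptyset}B_J$ of $\pi_{i+1}L_m(M_k)$.

The monodromy along $\gamma\in\pi_1K$ is induced by the diffeomorphism of $M_k$, supported near $K\times I$, which drags $\alpha_y$ around $\gamma$. Consider its lift that fixes a chosen lift of $\alpha_y$. This lift permutes the copies of $W^k$ by the covering translation $\gamma^{-1}$, so it carries $B_J$ to $B_{\gamma^{-1}J}$. The group $\pi_1K$ is torsion free and acts freely on the lifts. Hence it acts freely on the nonempty finite sets $J$, and $\pi_iD_m$ is induced.

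For $m=1$, the unit tangent bundle of $M$ is the restriction of that of $M_k$. So $D_1\simeq\hofib(\Omega M\to\Omega M_k)$, and the same argument applies with $\Omega N$ in place of $L_m(N)$.\end{proof}

\noindent\emph{Proof of Proposition \ref{detect}}: Choose subtori $\{y\}=K_0\subset\dots\subset K_r=K$ with $\dim K_s=s$. Write $\Sect(K_s;-)$ for spaces of sections. We first claim that for $s\ge1$ the restriction
$$\pi_r\Sect(K_s;D_m)\to\pi_r\Sect(K_{s-1};D_m)$$
is trivial. An induced $\pi_1K$-module is also induced over $\pi_1K_s$. So Lemma \ref{induced} and Poincar\'e duality give $H^i(K_s;\pi_{r+i}D_m)=0$ for $i<s$. By obstruction theory every element of the left hand group is trivial over the $(s-1)$-skeleton of $K_s$, which contains $K_{s-1}$. This proves the claim.

Apply a null homotopy of $\Phi$ in $\Diff(M_k)$ to all the arcs over $K$. This gives a class $\beta\in\pi_r\Sect(K;E_{r+1})$, whose value at $y$ maps to the image of $\mathrm{ev}_y(\Phi)$ in $\pi_rT_{r+1}(M)$.

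For $0\le m\le r$ the image of $\beta$ in $\pi_r\Sect(K_{r-m};E_m)$ is trivial. This is clear for $m=0$. If it holds for $m-1$, then the image of $\beta$ in $\pi_r\Sect(K_{r-m+1};E_m)$ comes from $\pi_r\Sect(K_{r-m+1};D_m)$. By the claim it is trivial over $K_{r-m}$.

Taking $m=r$, the value of $\beta$ at $y$ comes from $\pi_rD_{r+1}$. Its image in $\pi_rT_{r+1}(M)$ thus factors through $\pi_rD_{r+1}\to\pi_rL_{r+1}(M)$, which is zero. Finally $\pi_r\Emb(I,M)\to\pi_rT_{r+1}(M)$ is an isomorphism.\qed

\vskip8pt
\noindent\emph{Proof of Theorem \ref{survive} i)}: Let $Y=S^1\times S^2$ with $S^1=\BR/\BZ$, and let $g$ generate $\pi_1M$. Let $K=S^1\times\{s\}$ and $y=(1/2,s)$. Let $\rho_t$ rotate the $S^1$ factor of $M$ or of $M\times I$.

For $m\ge1$ implant a barbell \cite{BG1} in $M$ as follows. The first cuff is $0\times S^2\times 1/2$. The bar leaves it, runs $m$ times around $S^1$, and ends on the second cuff, which is a small sphere linking the initial part of the bar. The bar and the second cuff miss the annulus $K\times I$. Let $\phi$ be the resulting barbell diffeomorphism. The second cuff is unknotted, so $\phi$ is the end of some $f\in C(M)$ by \cite[Proposition 2.6]{BG2}. Define $F^m\in\pi_1C(M)$ by
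$$t\mapsto\rho_tf\rho_t^{-1}f^{-1},$$
and let $\Phi^m\in\pi_1\Diff(M)$ be its end.

Since $\phi$ fixes $\alpha_y$, the class $\mathrm{ev}_y(\Phi^m)$ is the loop $t\mapsto\rho_t\phi(\alpha_{(1/2-t,s)})$. This loop sweeps out $\phi(K\times I)$ by arcs, translated so as to have common ends. The annulus meets the barbell in a single normal disc to the first cuff. The diffeomorphism $\phi$ tubes this disc along the bar to the second cuff \cite[\S2]{BG2}, which produces the self-referential disc of \cite{Ga2} with group element $g^{\pm m}$.

We use two facts from \cite{Ga2}. The loops of arcs that are null homotopic as loops of maps form a subgroup of $\pi_1\Emb(I,M)$, which the Dax invariant identifies with $\BZ[\pi_1M\setminus1]/d_3(\pi_3M)$. The loop given by the above self-referential disc has invariant $\pm(g^m+g^{-m})$. Here $d_3$ records the nontrivial group elements at double points. It vanishes in our case, because $\pi_3M$ is carried by a simply connected neighborhood of $1/2\times S^2\times I$, and this neighborhood contains $\alpha_y$.

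So the classes $\mathrm{ev}_y(\Phi^m)$, $m\ge1$, are linearly independent. By Proposition \ref{detect} the $\Phi^m$ are linearly independent in every $\pi_1\Diff(M_k)$.\qed

\vskip8pt
\noindent\emph{Proof of Theorem \ref{survive} ii)}: Write $S^1\times D^3=S^1\times D\times I$, where $D\subset\BR^2$ is a small disc about $0$. Apply a diffeomorphism of this manifold to the arcs $0\times u\times I$, $u\in D$, and translate the results by $-u$. This gives its \emph{scanning class} in $\pi_2\Emb(I,S^1\times\BR^2\times I)$. The scanning class is additive, since two diffeomorphisms can be isotoped to lie over disjoint halves of $D$.

Budney and Gabai constructed barbell diffeomorphisms $\delta_m$, $m\ge4$, with linearly independent scanning classes \cite{BG1}, \cite[\S3]{BG2}. Their cuffs are unknotted, so they are pseudo-isotopic to $\id$ \cite[Proposition 2.6]{BG2}. By \cite{HW} and \cite{Ig}, $\pi_0C(S^1\times D^6)$ is a quotient of $\mathrm{Wh}_1(\BZ;\BZ/2)$ and so has exponent 2. Hence $\delta_m^2$ is the end of a pseudo-isotopy $f$ whose triple suspension is isotopic to $\id$.

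Let $Y=S^1\times T^2$ with $T^2=\BR^2/\BZ^2$, and extend $f$ by the identity to an element of $C(M)$. For $t\in T^2$ let $\rho_t$ be translation by $t$ and let $f_t=\rho_tf\rho_t^{-1}$. The map
$$(t_1,t_2)\mapsto f_{(t_1,t_2)}\,f_{(t_1,0)}^{-1}\,f_{(0,0)}\,f_{(0,t_2)}^{-1}$$
equals $\id$ when $t_1=0$ or $t_2=0$. So it defines a class $F^m\in\pi_2C(M)$. Suspension can be taken to be a homomorphism that commutes with conjugation by the $\rho_t$. Applying the same formula to an isotopy from the triple suspension of $f$ to $\id$ therefore shows that $F^m$ vanishes in $\pi_2C(M\times I^3)$.

Let $\Phi^m$ be the end of $F^m$. Let $K=0\times T^2$ and $y=(0,y')$ with $y'=(1/2,1/2)$. The ends of the last three factors in the formula fix $\alpha_y$. So $\mathrm{ev}_y(\Phi^m)$ is represented by
$$t\mapsto\rho_t\,\delta_m^2(\alpha_{(0,y'-t)}),$$
which equals $\alpha_y$ unless $y'-t\in D$. Lifting these arcs to the cover $S^1\times\BR^2\times I$ gives the scanning class of $\delta_m^2$. So the $\mathrm{ev}_y(\Phi^m)$ are linearly independent. By Proposition \ref{detect} the $\Phi^m$ are linearly independent in every $\pi_2\Diff(M_k)$.\qed

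\begin{remark} The $\delta_m$ also show that Theorem \ref{single} needs $p,q\ge2$. Let $N$ be the sum of $S^1\times D^3$ with copies of $S^1\times S^3$, and let $\hat N$ be the cover corresponding to $\pi_1(S^1\times D^3)$. Every compact subset of $\hat N$ lies in a boundary connected sum of $S^1\times D^3$ with a multiply punctured ball, and so embeds in $(S^1\times D^3)\natural D^4$. Lifting arcs to $\hat N$ shows that the scanning class of $\delta_m$ remains nonzero in $N$. Thus $\delta_m$ survives all sums with $S^1\times S^3$, although it is pseudo-isotopic to $\id$ and $\mathrm{Wh}_2(\BZ)=0$.\end{remark}

In dimension 4, triviality after suspension implies stable triviality of the end for a single pseudo-isotopy, by Theorem \ref{single}. It does not for two parameters, by Theorem \ref{survive}. We leave open the case in between.

\begin{question}\label{loops} Let $M$ be a compact 4-manifold with boundary. If a class in $\pi_1C(M)$ is killed by suspension, is its end stably trivial?\end{question}

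\begin{thebibliography}{GGHKP}

\bibitem[BG1]{BG1} R. Budney and D. Gabai, \emph{Knotted 3-balls in $S^4$}, arXiv:1912.09029.

\bibitem[BG2]{BG2} R. Budney and D. Gabai, \emph{On the automorphism groups of hyperbolic manifolds}, arXiv:2303.05010.

\bibitem[Ce]{Ce} J. Cerf, \emph{La stratification naturelle des espaces de fonctions diff\'erentiables r\'eelles et le th\'eor\`eme de la pseudo-isotopie}, Publ. Math. IH\'ES \textbf{39} (1970).

\bibitem[Ga1]{Ga1} D. Gabai, \emph{The 4-dimensional light bulb theorem}, J. Amer. Math. Soc. \textbf{33} (2020).

\bibitem[Ga2]{Ga2} D. Gabai, \emph{Self-referential discs and the light bulb lemma}, Comment. Math. Helv. \textbf{96} (2021).

\bibitem[Ga3]{Ga3} D. Gabai, \emph{3-spheres in the 4-sphere and pseudo-isotopies of $S^1\times S^3$}, arXiv:2212.02004.

\bibitem[GGHKP]{GGHKP} D. Gabai, D. Gay, D. Hartman, V. Krushkal and M. Powell, \emph{Pseudo-isotopies of simply connected 4-manifolds}, arXiv:2311.11196.

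\bibitem[Gay]{Gay} D. Gay, \emph{Diffeomorphisms of the 4-sphere, Cerf theory and Montesinos twins}, arXiv:2102.12890.

\bibitem[GK]{GK} T. Goodwillie and J. Klein, \emph{Multiple disjunction for spaces of smooth embeddings}, J. Topol. \textbf{8} (2015).

\bibitem[GW]{GW} T. Goodwillie and M. Weiss, \emph{Embeddings from the point of view of immersion theory II}, Geom. Topol. \textbf{3} (1999).

\bibitem[HW]{HW} A. Hatcher and J. Wagoner, \emph{Pseudo-isotopies of compact manifolds}, Ast\'erisque \textbf{6} (1973).

\bibitem[Ig]{Ig} K. Igusa, \emph{What happens to Hatcher and Wagoner's formula for $\pi_0C(M)$ when the first Postnikov invariant of $M$ is nontrivial?}, Lecture Notes in Math. \textbf{1046}, Springer, 1984.

\bibitem[KK]{KK} M. Krannich and A. Kupers, \emph{On Torelli groups and Dehn twists of smooth manifolds}, arXiv:2105.08904.

\bibitem[KT]{KT} D. Kosanovi\'c and P. Teichner, \emph{A space level light bulb theorem in all dimensions}, Comment. Math. Helv. \textbf{99} (2024).

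\bibitem[Qu]{Qu} F. Quinn, \emph{Isotopy of 4-manifolds}, J. Differential Geom. \textbf{24} (1986).

\bibitem[ST]{ST} R. Schneiderman and P. Teichner, \emph{Homotopy versus isotopy: spheres with duals in 4-manifolds}, Duke Math. J. \textbf{171} (2022).

\bibitem[Si]{Si} O. Singh, \emph{Pseudo-isotopies and diffeomorphisms of 4-manifolds}, arXiv:2111.15658.

\bibitem[Wa]{Wa} F. Waldhausen, \emph{Algebraic K-theory of spaces, a manifold approach}, CMS Conf. Proc. \textbf{2}, Part 1, Amer. Math. Soc., 1982.

\bibitem[We]{We} M. Weiss, \emph{Embeddings from the point of view of immersion theory I}, Geom. Topol. \textbf{3} (1999).

\bibitem[YZ]{YZ} Q. You and Z. Zhang, \emph{The Dax invariant is partially stable under external stabilizations}, arXiv:2612.42202.

\end{thebibliography}

\end{document}
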